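\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\title{A short proof that bounded degree trees are Ramsey good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tree $T$ is $H$-good if the Ramsey number $R(T,H)$ equals $(|T|-1)(\chi(H)-1)+\sigma(H)$, where $\sigma(H)$ is the least size of a color class in a proper $\chi(H)$-coloring of $H$. Balla, Pokrovskiy and Sudakov proved that a tree of maximum degree at most $\Delta$ is $H$-good once it has $C|H|\log^4|H|$ vertices, where $C$ depends on $\Delta$ and $\chi(H)$. Montgomery, Pavez-Sign\'e and Yan later removed the logarithmic factor.

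We give a short, self-contained proof of both theorems. It treats all trees in the same way, needs no absorbers or connecting paths, and gives a constant $C$ that depends only on $\Delta$.
\end{abstract}

\section{Introduction}

The Ramsey number $R(G,H)$ is the least $N$ such that every graph on $N$ vertices contains $G$ or has $H$ in its complement. Few of these numbers are known exactly, and many of the known ones are explained by a construction of Burr \cite{Burr}. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least size of a class in a proper coloring of $H$ with $\chi(H)$ colors. If $G$ is connected and $|G|\ge\sigma(H)$, then
\begin{equation}\label{burr}
R(G,H)\ge (|G|-1)(\chi(H)-1)+\sigma(H).
\end{equation}
Indeed, take $\chi(H)-1$ disjoint cliques of order $|G|-1$ and one of order $\sigma(H)-1$. The components are too small to contain $G$, and a copy of $H$ in the complement would inherit a coloring that contradicts the definition of $\chi(H)$ or $\sigma(H)$.

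Following Burr and Erd\H{o}s \cite{BE}, one calls $G$ \emph{$H$-good} if \eqref{burr} is an equality. Trees are good for all cliques, by a theorem of Chv\'atal \cite{Ch}. Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} showed that large trees of bounded degree are $H$-good for every fixed $H$, which raises the question of how large the tree has to be. For paths, $4|H|$ vertices are enough (Pokrovskiy and Sudakov \cite{PS}), and Kuang and Wang \cite{KW} recently obtained a linear bound for cycles.

For trees of maximum degree at most $\Delta$ and graphs with $\chi(H)=k$, Balla, Pokrovskiy and Sudakov \cite{BPS} proved that $|T|\ge C_{\Delta,k}|H|\log^4|H|$ suffices. Their conjecture that $|T|\ge C_{\Delta,k}|H|$ suffices was confirmed by Montgomery, Pavez-Sign\'e and Yan \cite{MPY}. Both proofs separate trees with many leaves from trees with many bare paths, and the second class takes most of the work. There \cite{BPS} relies on a path covering theorem of Montgomery \cite{Mo14}, while \cite{MPY} develops covering results from \cite{Mo19}. Both need a further argument, which links bare paths into a partial embedding, when $k\ge3$. We avoid all of this and prove the following.

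\begin{theorem}\label{main}
For every $\Delta$ there is a constant $C_\Delta$ such that, for every graph $H$, every tree $T$ with maximum degree at most $\Delta$ and $|T|\ge C_\Delta|H|$ is $H$-good.
\end{theorem}

This contains the main theorems of \cite{MPY} and \cite{BPS}. (For the latter, $\log^4|H|$ is bounded away from zero unless $|H|=1$, which is a trivial case.) As far as we know, the independence of the constant from $\chi(H)$ is new. A linear bound is necessary: if $H$ is a star, the right side of \eqref{burr} is $|T|$, whereas $R(T,H)\ge|H|$.

We deduce Theorem~\ref{main} from its bipartite case, in the following form. This statement is due to \cite{MPY}, and we give a new proof of it.

\begin{theorem}\label{bip}
For every $\Delta$ there is $\mu>0$ with the following property. Let $1\le s\le\mu n$, and let $G$ be a graph on $n+s-1$ vertices. Suppose that for every set $X$ of $s$ vertices, at most $\mu n$ vertices outside $X$ have no neighbor in $X$. Then $G$ contains every $n$-vertex tree with maximum degree at most $\Delta$.
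\end{theorem}

The only result we use without proof is Hoeffding's inequality.

\section{Overview}

\subsection*{Notation}

Fix $\Delta\ge2$ and put $D=\Delta+2$. All trees have maximum degree at most $\Delta$. An \emph{$a$-set} is a set of $a$ vertices, and $X+v$ means $X\cup\{v\}$. We write $N[X]$ for the set consisting of $X$ and all its neighbors. The set $X$ \emph{sees} the vertices of $N[X]$ and \emph{misses} all others. Rooted trees are always embedded with parents before children.

\subsection*{Proof outline}

The method of Friedman and Pippenger \cite{FP} and Haxell \cite{Hax} grows a tree by taking vertices from a reservoir, provided that enough of the reservoir is left over. In Theorem~\ref{bip} only $s-1$ vertices may be left over, so we must be able to use up prescribed vertices. We do this with a greedy rule. Given a set $B$ outside the reservoir,
\begin{quote}
\emph{put the next vertex of the tree in $B$ if possible, and use the reservoir only otherwise.}
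\end{quote}
The vertices of $B$ that remain unused miss every parent that turned to the reservoir. So if every $a$-set misses few vertices, then the reservoir is hardly touched until fewer than $a$ vertices of $B$ remain. The shape of the tree plays no role in this.

Applying the rule along a shrinking sequence of random sets embeds any tree with $O_\Delta(a)$ vertices to spare (Lemma~\ref{few}). To get down to $s-1$, we take $a$ to be a small multiple of $s$. A pigeonhole argument shows that $a$-sets miss few vertices, once an exceptional set of size $O_\Delta(s)$ is excluded. We use up the exceptional set first, by the same rule, after giving each of its vertices two private neighbors. The rule leaves fewer than $s$ of these neighbors, and hence fewer than $s/2$ exceptional vertices. Finally, two applications of Theorem~\ref{bip} settle every chromatic number.

Several ingredients are borrowed. Lemma~\ref{tools} is a version of the Friedman--Pippenger--Haxell argument, with vertex weights much as in the appendix of \cite{BPS} and in \cite{Mo19}. The deletion of a maximal non-expanding set, the first step of the induction on $k$, and the splitting of a tree between two expanders all appear in \cite{BPS}. From \cite{MPY} we take the nested random sets (the \emph{vortex}), the lowering of $s$ when a non-expanding set is deleted, and the idea that typical sets much smaller than $s$ already see almost everything. Lemma~\ref{swap} is the switching argument of Sauer and Spencer \cite{SS}. Our contribution is the use of the greedy rule and the private neighbors in place of the covering theorems, together with the reduction to $k=2$. A different reduction to the bipartite case, for arbitrary large trees but fixed $H$, was obtained by Li \cite{Li} using the regularity method.

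\section{Embedding a tree with many spare vertices}

We need two kinds of expansion, one for $a$-sets and one for smaller sets.

\begin{definition}
Let $A$ and $R$ be sets of vertices in a graph, and let $a\ge1$ be an integer. We say that $R$ is \emph{$a$-rich for $A$} if every $a$-subset of $A$ sees at least $2Da$ vertices of $R$. We say that $R$ \emph{$a$-supports} $A$ if every $X\subseteq A$ with $|X|<a$ sees at least $D|X|$ vertices of $R$.
\end{definition}

Both properties persist if $R$ is enlarged or $A$ is made smaller. We think of $R$ as a \emph{reservoir}. A \emph{request} names a vertex $x\in A$ that is not currently in the reservoir. It is answered by removing a neighbor of $x$ from the reservoir, and we say that this neighbor is \emph{drawn} for $x$. Each request may depend on the earlier answers. The next lemma is proved in the appendix.

\begin{lemma}\label{tools}
Let $A$ and $R$ be sets of vertices in a graph.
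\begin{enumerate}[(i)]
\item If $R$ is $a$-rich for $A$, then there is $X_0\subseteq A$ with $|X_0|<a$ such that $X_0$ sees at most $D|X_0|$ vertices of $R$ and, for every vertex $v$, the set $R\setminus(X_0+v)$ $a$-supports $A\setminus X_0$.
\item If $R$ $a$-supports $A$ and $R_0\subseteq R$ is $a$-rich for $A$, then there is $Z\subseteq R$ with $|Z|\le Da$ such that $R_0\cup Z$ $a$-supports $A$.
\item If $R$ $a$-supports $A$, then requests can be answered for as long as the current reservoir is $a$-rich for $A$ and no vertex is named more than $D$ times. Moreover, this can be done so that the current reservoir always $a$-supports the set of vertices of $A$ not yet named.
\end{enumerate}
\end{lemma}

All requests below are answered as in (iii). A first consequence is a form of Haxell's theorem \cite{Hax}.

\begin{corollary}\label{haxell}
Suppose that every $a$-set in a graph $G$ sees at least $t+3Da$ vertices. Then, with fewer than $a$ exceptions, every vertex of $G$ is the root of a copy of every rooted tree with at most $t$ vertices.
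\end{corollary}

\begin{proof}
Apply Lemma~\ref{tools}(i) with $A=R=V(G)$ to obtain $X_0$, and let $v\notin X_0$. Put the root at $v$, and draw each further vertex for its parent from the reservoir $V(G)\setminus(X_0+v)$. At most $a+t$ vertices are ever outside the reservoir, so it stays $a$-rich.
\end{proof}

We also need a standard way to cut a tree. A \emph{branch} of a rooted tree $T$ is the subtree $T'$ formed by a non-root vertex $r'$ and all its descendants, with root $r'$. The corresponding \emph{trunk} $T^\circ$ is obtained from $T$ by deleting $T'-r'$. Thus $T^\circ$ and $T'$ share only $r'$, which is a leaf of $T^\circ$.

\begin{lemma}\label{cut}
For real $\ell\ge1$, every rooted tree with at least $\Delta\ell+1$ vertices has a branch $T'$ with $\ell\le|T'|\le\Delta\ell$.
\end{lemma}

\begin{proof}
Take a lowest vertex whose subtree has at least $\ell$ vertices. The subtrees of its children have fewer than $\ell$ vertices each, so it is not the root. Hence it has at most $\Delta-1$ children, and its subtree has at most $1+(\Delta-1)\ell\le\Delta\ell$ vertices.
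\end{proof}

\section{Embedding a tree with few spare vertices}

Throughout this section let $\eta=1/(40\Delta)$ and $\varepsilon=\eta/(80\Delta)$, and let $K$ be an integer that is sufficiently large in terms of $\Delta$. We begin with the case in which single vertices see almost everything. Here no spare vertices are needed.

\begin{lemma}\label{swap}
Let $F$ be a set of vertices and let $v\notin F$. Suppose that every vertex of $F+v$ misses at most $\varepsilon|F|$ vertices of $F$. Then every rooted tree $T$ with $|T|\le|F|+1$ has a copy in $F+v$ with root $v$.
\end{lemma}

\begin{proof}
If $\varepsilon|F|<1$ then $F+v$ is a clique, so assume $\varepsilon|F|\ge1$. By extending $T$ we may assume $|T|=|F|+1$. Choose a bijection $\varphi:V(T)\to F+v$ that sends the root to $v$ and sends as few edges as possible to non-edges. Suppose some edge is sent to a non-edge, and let $x$ be a non-root end of it. We look for a non-root vertex $y$, neither equal nor adjacent to $x$ in $T$, such that $\varphi(y)$ is adjacent to the images of all neighbors of $x$, and $\varphi(x)$ is adjacent to the images of all neighbors of $y$. These conditions exclude at most
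\[
(\Delta+1)+\Delta\varepsilon|F|+\Delta(\varepsilon|F|+1)\le(4\Delta+1)\varepsilon|F|<|F|
\]
vertices, so $y$ exists. Exchanging $\varphi(x)$ and $\varphi(y)$ improves $\varphi$, a contradiction.
\end{proof}

The next lemma is where the greedy rule does most of its work.

\begin{lemma}\label{few}
Let $F$ be a set of vertices and let $v\notin F$. Suppose that $F$ $a$-supports $F+v$, and that every $a$-subset of $F+v$ misses at most $\varepsilon|F|$ vertices of $F$. Then every rooted tree $T$ with $|T|\le|F|-Ka$ has a copy in $F+v$ with root $v$.
\end{lemma}

\begin{proof}
Write $f=|F|$ and $A=F+v$. By extending $T$ we may assume $|T|=f-Ka$. Put
\[
\beta(f)=2\varepsilon+(a/f)^{1/3},
\]
and note that $\beta(f)\le\eta/(20\Delta)$ since $f\ge Ka$. We prove, by induction on $f$, that the copy of $T$ exists whenever there is a set $U$ of $\lceil f/2\rceil$ vertices (not necessarily inside $F$) such that
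\begin{enumerate}[(a)]
\item $F$ $a$-supports $A$;
\item every $a$-subset of $A$ misses at most $\eta f$ vertices of $F$;
\item every $a$-subset of $A$ sees at least $(1-\beta(f))|U|$ vertices of $U\cap F$.
\end{enumerate}
Under the hypotheses of the lemma, these hold for any $U\subseteq F$ of the right size.

If $f\le10Ka$, draw all non-root vertices of $T$ from the reservoir $F$. The reservoir always has at least $Ka$ vertices, so by (b) every $a$-subset of $A$ sees at least $Ka-10\eta Ka\ge2Da$ of them, as required.

Now let $f>10Ka$. By Lemma~\ref{cut}, $T$ has a branch $T'$ with $f/(10\Delta)\le|T'|\le f/10$. Put $f'=|T'|+Ka$, so that $f/(10\Delta)\le f'\le f/5$. As $\eta f\le f'/4$ and $f'\ge Ka$, condition (b) shows that
\begin{equation}\label{rich}
\text{every subset of $F$ with at least $f'/3$ vertices is $a$-rich for $A$.}
\end{equation}
We shall embed the trunk $T^\circ$ so that (a)--(c) hold for what remains.

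\medskip\noindent\textbf{Choosing the next set $U'$.}
Let $\lambda=f'/a\ge K$ and $\delta=\lambda^{-1/3}/6$. Choose $U'\subseteq U$ uniformly at random with $|U'|=\lceil f'/2\rceil$. Hoeffding's inequality for sampling without replacement \cite{Hoe} says that the density of a fixed set in $U'$ falls below its density in $U$ by more than $\delta$ with probability at most $\exp(-2\delta^2|U'|)$. This is at most $\exp(-a\lambda^{1/3}/36)$. The number of $a$-subsets of $A$ is at most $(e(f+1)/a)^a\le(30\Delta\lambda)^a$. Since $K$ is large, (c) and the union bound let us fix $U'$ so that
\begin{equation}\label{sample}
\text{every $a$-subset of $A$ sees at least $(1-\beta(f)-\delta)|U'|$ vertices of $U'\cap F$.}
\end{equation}

\noindent\textbf{Embedding the trunk.}
Let $R_0=(U\cap F)\setminus U'$. By (c) we have $|R_0|\ge(1-\beta(f))f/2-f/10-1\ge f/3$. So by (a), \eqref{rich} and Lemma~\ref{tools}(ii), there is $Z\subseteq F$ with $|Z|\le Da$ such that $R_0\cup Z$ $a$-supports $A$. Take $R_0\cup Z$ as the reservoir, and let $B=F\setminus(U\cup Z)$.

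Embed $T^\circ$, starting with the root at $v$, as follows. If the image $x$ of the parent of the next vertex has an unused neighbor in $B$, use that neighbor. Otherwise draw a neighbor for $x$. At least $f'$ vertices of $F$ are unused at all times, and exactly $f'$ once $T^\circ$ is complete. Consider any moment of this process.
\begin{itemize}
\item Suppose at least $a$ vertices of $B$ are unused. Any $a$ of them miss every vertex named so far, so by (b) at most $\eta f+1$ vertices have been named. Hence at most $\Delta(\eta f+1)\le f/10$ vertices have been drawn, and the reservoir still has at least $f/3-f/10>f'$ vertices. In particular, $T^\circ$ is not yet complete.
\item Suppose fewer than $a$ vertices of $B$ are unused. Every other unused vertex of $F$ is in the reservoir or in $U'$, so the reservoir has at least $f'-a-|U'|\ge f'/3$ vertices.
\end{itemize}
In both cases the reservoir is $a$-rich, by \eqref{rich}. So the embedding of $T^\circ$ succeeds, and it leaves fewer than $a$ vertices of $B$ unused.

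\medskip\noindent\textbf{Applying induction.}
Let $v'$ be the image of the root of $T'$, and let $F'$ be the set of $f'$ unused vertices of $F$. We check (a)--(c) for $v'$, $F'$ and $U'$. No vertex of $F'+v'$ has been named and the final reservoir lies in $F'$, so (a) follows from Lemma~\ref{tools}(iii). All but at most $(D+1)a$ vertices of $F'$ lie in $U$. By (c), an $a$-subset of $A$ therefore misses at most
\[
\beta(f)|U|+(D+1)a\le\eta f'/2+(D+1)a\le\eta f'
\]
vertices of $F'$, which gives (b). Finally, the vertices of $U'\cap F$ that have been used all lie in $Z$, and $|Z|\le Da\le\delta|U'|$ because $\delta|U'|\ge\lambda^{2/3}a/12$. So (c) follows from \eqref{sample} and
\[
\beta(f)+2\delta\le2\varepsilon+\big(5^{-1/3}+\tfrac13\big)\lambda^{-1/3}\le\beta(f').
\]
By induction, $T'$ has a copy in $F'+v'$ with root $v'$. This completes the copy of $T$.
\end{proof}

\subsection{The case $k=2$}

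\begin{proof}[Proof of Theorem~\ref{bip}]
Put
\[
L=16K,\qquad \alpha=\frac{\varepsilon}{3\Delta},\qquad Q=\lceil4L/\alpha\rceil,\qquad d=D+4Q,
\]
and let $\gamma>0$ be sufficiently small in terms of these constants. Fix a rooted tree $T$ with $n$ vertices. We prove the following by induction on $s\ge1$; the theorem follows with $\mu=\gamma/(d+1)$.
\begin{quote}
\emph{If $|G|=n+s-1$ and every $s$-set in $G$ misses at most $\gamma n-ds$ vertices, then $G$ contains $T$.}
\end{quote}
The hypothesis implies $ds\le\gamma n$. In particular $n$ is large and $|G|\le2n$. Let $a=\max\{1,\lfloor s/(8K)\rfloor\}$, so that $a\le s\le La$.

\medskip\noindent\textbf{Step 1: the exceptional set.}
Take a maximal family of disjoint $a$-sets that each miss more than $\alpha n$ vertices, and let $W$ be its union. Suppose the family contains $Q$ sets. There are more than $Q\alpha n$ pairs consisting of one of these sets and a vertex that it misses. Vertices missed by fewer than $L$ of the sets account for at most $2nL\le Q\alpha n/2$ pairs, so more than $\alpha n/2$ vertices are missed by at least $L$ of them. Hence some $L$ of the sets miss at least $\alpha n/2^{Q+1}>\gamma n$ common vertices. Their union has at least $s$ vertices, which contradicts the hypothesis. Thus $|W|\le Qs$, and by maximality
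\begin{equation}\label{typical}
\text{every $a$-set disjoint from $W$ misses at most $\alpha n$ vertices.}
\end{equation}

\noindent\textbf{Step 2: the reservoir.}
Every $s$-set sees at least $n-\gamma n-Qs\ge2Ds$ vertices outside $W$. Apply Lemma~\ref{tools}(i), with $s$ in place of $a$, to $A=V(G)$ and $R=V(G)\setminus W$. We obtain a set $X_0$ with $|X_0|<s$ and $|N[X_0]|\le D|X_0|+Qs$.

Suppose $|X_0|\ge s/4$, so that $|N[X_0]|\le d|X_0|$, and put $s'=s-|X_0|$. The graph $G-X_0$ has $n+s'-1$ vertices. If $Y$ is an $s'$-set in it, then every vertex missed by $Y$ is missed by $Y\cup X_0$ or lies in $N[X_0]$. So $Y$ misses at most $\gamma n-ds'$ vertices, and we are done by induction. (This cannot occur for $s=1$.)

We may therefore assume $|X_0|<s/4$. Pick $v\notin W\cup X_0$, and take as reservoir the set $V(G)\setminus(W\cup X_0\cup\{v\})$, which $s$-supports $V(G)\setminus X_0$.

\medskip\noindent\textbf{Step 3: using up the exceptional set.}
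By Lemma~\ref{cut}, $T$ has a branch $T'$, with root $r'$, such that $n/(2\Delta)\le|T'|\le n/2$. Let $T^\circ$ be the trunk. The tree $T^\circ-r'$ has at least $n/2$ vertices, so it contains at least $n/2-\Delta-1$ paths $pcg$ in which $c$ is a child of $p$ and $g$ is a child of $c$. Each vertex is on at most $1+\Delta+\Delta^2\le2\Delta^2$ of them. We can thus greedily choose a family $\mathcal P$ of at least $n/(13\Delta^2)$ vertex-disjoint such paths.

For each $x\in W\setminus X_0$ draw two neighbors, and call them the \emph{handles} of $x$. Handles count as unused until a vertex of the tree is placed on them. Now embed $T^\circ$ with its root at $v$, drawing each vertex for its parent, with one exception. Suppose the next vertex is the middle vertex $c$ of some $pcg\in\mathcal P$, and the image of $p$ is adjacent to a handle of an unused $x\in W\setminus X_0$. Then put $c$ on that handle and $g$ on $x$. Note that a handle is only ever used together with its own vertex $x$.

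No vertex is named more than $\Delta+2=D$ times. The only vertices outside the reservoir are those of $W\cup X_0$, the handles, and the images of vertices of $T^\circ$. So the reservoir always has at least $|T'|-3Qs-1\ge n/(2\Delta)-\gamma n$ vertices, and every $s$-set sees at least $n/(2\Delta)-2\gamma n\ge2Ds$ of them. Hence the embedding of $T^\circ$ succeeds.

Let $W'$ be the set of vertices of $W\setminus X_0$ that are unused at the end. The exception was applied to at most $|W|$ paths of $\mathcal P$. For every other path $pcg\in\mathcal P$, the $2|W'|$ handles of $W'$ miss the image of $p$. These handles therefore miss at least $n/(13\Delta^2)-Qs>\gamma n$ vertices, so there are fewer than $s$ of them. That is, $|W'|<s/2$.

\medskip\noindent\textbf{Step 4: embedding the branch.}
Let $v'$ be the image of $r'$, and let $F$ be the set of unused vertices outside $W\cup X_0$. Since $r'$ is on no path of $\mathcal P$, the vertex $v'$ was drawn from the reservoir, so $v'\notin W$. No vertex of $F+v'$ has been named, and $F$ contains the final reservoir. By Lemma~\ref{tools}(iii), $F$ $s$-supports $F+v'$, and hence also $a$-supports it. Moreover,
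\[
|F|=(n+s-1)-(n-|T'|+1)-|W'|-|X_0|>|T'|+\frac s4-2 .
\]
In particular $|F|\ge|T'|-1\ge n/(3\Delta)$. So by \eqref{typical}, every $a$-subset of $F+v'$ misses at most $\varepsilon|F|$ vertices. If $a=1$, Lemma~\ref{swap} gives a copy of $T'$ in $F+v'$ with root $v'$. If $a\ge2$, then $s\ge16K$ and $s/4-2\ge s/8\ge Ka$, so Lemma~\ref{few} gives such a copy. In both cases $G$ contains $T$.
\end{proof}

\subsection{The case $k\ge3$}

We find a set $Z$ of nearly $n$ vertices in which sets of size $|H|$ see almost everything. We then show that, apart from a few vertices, $Z$ is cut off from the rest of the graph, so that Theorem~\ref{bip} applies. The argument is valid for $k=2$ as well.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu$ be as in Theorem~\ref{bip}, and let $C_\Delta$ be sufficiently large in terms of $\Delta$ and $\mu$. Let $T$ be a tree with $n$ vertices, and let $m_1\le\dots\le m_k$ be positive integers whose sum $h$ satisfies $n\ge C_\Delta h$. We show that every graph $G$ on at least $(k-1)(n-1)+m_1$ vertices contains $T$ or has $K_{m_1,\dots,m_k}$ in its complement. Together with \eqref{burr} this proves the theorem, as we may take the $m_i$ to be the class sizes of a $\chi(H)$-coloring of $H$ with $m_1=\sigma(H)$.

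We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$ and suppose that $G$ is a counterexample. If an $m_k$-set $S$ sees at most $n-1$ vertices, then induction gives $K_{m_1,\dots,m_{k-1}}$ in the complement of $G-N[S]$, and $S$ can be added as the last part. Hence
\begin{equation}\label{seesn}
\text{every $h$-set sees at least $n$ vertices.}
\end{equation}
Put $b=3Dh$, $M=b+2h$ and $y=3\Delta b+3DM$. These are all $O_\Delta(h)$, so we may assume $y+M\le\mu n$.

For $i=k,k-1,\dots,3$ in turn, the current graph has no copy of $T$, so by Corollary~\ref{haxell} it has an $m_i$-set $S_i$ that sees at most $n-1+3Dm_i$ of its vertices. Delete the vertices seen by $S_i$. At least $n-b$ vertices remain throughout. Let $Z$ be a set of exactly $n-b$ vertices that remain at the end. There are no edges between any two of $Z,S_3,\dots,S_k$, so the complement of $G[Z]$ contains no $K_{m_1,m_2}$. In particular,
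\begin{equation}\label{joined}
\text{every $h$-subset of $Z$ misses fewer than $h$ vertices of $Z$.}
\end{equation}

\begin{claim}
Every $M$-set disjoint from $Z$ sees at least $y$ vertices outside $Z$.
\end{claim}

\begin{proof}
Suppose this fails for $B$. By \eqref{seesn}, every $h$-subset of $B$ then misses at most $y$ vertices of $Z$, and by \eqref{joined} so does every $h$-subset of $Z$. Hence every $(2h+1)$-subset of $Z\cup B$ misses at most $y+M$ vertices of $Z\cup B$. As $|Z\cup B|=n+2h$, Theorem~\ref{bip} with $s=2h+1$ gives a copy of $T$, a contradiction.
\end{proof}

We apply Corollary~\ref{haxell} on both sides. By \eqref{joined}, every $h$-set in $G[Z]$ sees at least $(n-3b)+3Dh$ vertices there. So there is $Z'\subseteq Z$ with $|Z\setminus Z'|<h$ such that every vertex of $Z'$ is the root of a copy in $G[Z]$ of every rooted tree with at most $n-3b$ vertices. By the claim, there is $W\subseteq V(G)\setminus Z$ with $|W|<M$ such that every vertex outside $U=Z\cup W$ is the root of a copy in $G-Z$ of every rooted tree with at most $3\Delta b$ vertices.

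By Lemma~\ref{cut} with $\ell=3b$, some edge of $T$ separates it into a tree with at most $n-3b$ vertices and a tree with at most $3\Delta b$ vertices. Any edge of $G$ from $Z'$ to a vertex outside $U$ would thus extend to a copy of $T$. Therefore $N[Z']\subseteq U$.

Now \eqref{seesn} gives $|U|\ge n$, and so $|U|=n+s-1$ for some $1\le s\le2h$. Let $X$ be an $s$-subset of $U$. If $X$ missed $h$ vertices of $Z'$, then these would see only vertices of $U\setminus X$. There are just $n-1$ of those, contrary to \eqref{seesn}. So $X$ misses at most $h+|U\setminus Z'|\le2h+M\le\mu n$ vertices of $U$. By Theorem~\ref{bip}, $G[U]$ contains $T$, a contradiction.
\end{proof}

\section{Concluding Remarks}

We have made no attempt to optimize $C_\Delta$. Our proof uses the total order of $H$, rather than the size of its largest color class, only because the errors add up as the sets $S_i$ are removed. This suggests the following question, which we leave open.

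\begin{question}
Is there for every $\Delta$ a constant $C$ with the following property? If $n\ge Cm$, and $G$ is a graph with at least $m$ vertices in which every $m$-set sees at least $n$ vertices, then $G$ contains every $n$-vertex tree with maximum degree at most $\Delta$.
\end{question}

A positive answer, combined with the argument for \eqref{seesn}, would show that such trees are $K_{m_1,\dots,m_k}$-good whenever $n\ge C\max_i m_i$.

\section*{Appendix}

Here we prove Lemma~\ref{tools}. Part (i) is the usual deletion argument, and parts (ii) and (iii) use the critical sets of Friedman and Pippenger \cite{FP}.

\begin{proof}[Proof of Lemma~\ref{tools}]
(i) Let $X_0\subseteq A$ be maximal subject to $|X_0|<a$ and $|N[X_0]\cap R|\le D|X_0|$. Suppose that a nonempty $X\subseteq A\setminus X_0$ with $|X|<a$ sees at most $D|X|$ vertices of $R\setminus X_0$. Then $X_0\cup X$ sees at most $D|X_0\cup X|<2Da$ vertices of $R$. By richness it has fewer than $a$ vertices, which contradicts maximality. So every such $X$ sees at least $D|X|+1$ vertices of $R\setminus X_0$, and any one vertex $v$ can be removed.

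For the other two parts, consider a weight function $w:A\to\{0,\dots,D\}$, and for $X\subseteq A$ put
\[
g(X)=|N[X]\cap R|-w(X),\qquad\text{where } w(X)=\sum_{x\in X}w(x).
\]
Call $(R,w)$ \emph{safe} if $g(X)\ge0$ whenever $|X|<a$, and call $X$ \emph{critical} if $|X|<a$ and $g(X)=0$. The empty set is critical. For $w\equiv D$, being safe means that $R$ $a$-supports $A$.

\begin{claim}
If $(R,w)$ is safe and $R$ is $a$-rich for $A$, then any union of critical sets is critical.
\end{claim}

\begin{proof}
Let $X$ and $Y$ be critical. The function $g$ is submodular, so $g(X\cup Y)\le g(X)+g(Y)-g(X\cap Y)\le0$. Thus $X\cup Y$ sees at most $D|X\cup Y|<2Da$ vertices of $R$. Richness gives $|X\cup Y|<a$, and then safety gives $g(X\cup Y)=0$.
\end{proof}

(ii) Take $w\equiv D$, and let $R_1$ be minimal such that $R_0\subseteq R_1\subseteq R$ and $(R_1,w)$ is safe. Then $R_1$ is $a$-rich. By minimality, every vertex of $Z=R_1\setminus R_0$ is seen by a set that is critical for $(R_1,w)$. The union of all these critical sets is critical, so it sees fewer than $Da$ vertices of $R_1$. Hence $|Z|\le Da$.

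(iii) Let $R$ denote the current reservoir, and let $w(x)$ be $D$ minus the number of answered requests that named $x$. It suffices to keep $(R,w)$ safe, which it is at the start. Suppose a request names $x$, so that $x\notin R$ and $w(x)\ge1$. Let $Y$ be the union of all critical sets that do not contain $x$. By the claim, $Y$ is critical. We have
\[
|N[Y+x]\cap R|>w(Y)=|N[Y]\cap R|,
\]
by safety if $|Y+x|<a$, and by richness if $|Y+x|=a$. So $x$ has a neighbor $u\in R\setminus N[Y]$. Draw $u$, and decrease $w(x)$ by one. If $x\in X$, then $g(X)$ does not decrease. If $x\notin X$, then $g(X)$ decreases by at most one, and it is unchanged if $X$ was critical, since then $X\subseteq Y$. Hence $(R,w)$ is still safe.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} I. Balla, A. Pokrovskiy and B. Sudakov, Ramsey goodness of bounded degree trees, \emph{Combin. Probab. Comput.} 27 (2018), 289--309. arXiv:1611.02688.

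\bibitem{Burr} S. A. Burr, Ramsey numbers involving graphs with long suspended paths, \emph{J. London Math. Soc.} 24 (1981), 405--413.

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} 7 (1983), 39--51.

\bibitem{Ch} V. Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} 1 (1977), 93.

\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, Multipartite graph--sparse graph Ramsey numbers, \emph{Combinatorica} 5 (1985), 311--318.

\bibitem{FP} J. Friedman and N. Pippenger, Expanding graphs contain all small trees, \emph{Combinatorica} 7 (1987), 71--76.

\bibitem{Hax} P. E. Haxell, Tree embeddings, \emph{J. Graph Theory} 36 (2001), 121--130.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

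\bibitem{KW} P. Kuang and Y. Wang, An optimal bound for Ramsey goodness of cycles, arXiv:2607.26956 (2026).

\bibitem{Li} E. Li, A resolution of Erd\H{o}s Problem 550 on tree versus complete multipartite Ramsey numbers, arXiv:2606.23659 (2026).

\bibitem{Mo14} R. Montgomery, Embedding bounded degree spanning trees in random graphs, arXiv:1405.6559 (2014).

\bibitem{Mo19} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{MPY} R. Montgomery, M. Pavez-Sign\'e and J. Yan, Ramsey numbers of bounded degree trees versus general graphs, \emph{J. Combin. Theory Ser. B} (2025). arXiv:2310.20461.

\bibitem{PS} A. Pokrovskiy and B. Sudakov, Ramsey goodness of paths, \emph{J. Combin. Theory Ser. B} 122 (2017), 384--390.

\bibitem{SS} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\end{thebibliography}

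\end{document}
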